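\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\title{Numerical ranges, cubic symbols and the exact constant in the quantitative Gauss--Lucas theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine the best constant in Ravichandran's quantitative Gauss--Lucas theorem for derivatives of high order. There is an absolute $c_0<1$ such that, for every $c\ge c_0$ and every complex polynomial $p$ of any degree $n$, the convex hull of the roots of $p^{(\lceil cn\rceil)}$ has area at most $\left(\frac{27}{4}c(1-c)^2\right)^{2/3}$ times that of the convex hull of the roots of $p$. This factor is optimal for each such $c$. Every nearly extremal polynomial has, up to similarity, nearly the root distribution of $(z^3-1)^N$.
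\end{abstract}

\section{Introduction}
For a complex polynomial $p$, let $\K(p)$ be the convex hull of its roots, and let $|\cdot|$ denote area. The Gauss--Lucas theorem states that $\K(p')\subset\K(p)$. One differentiation need not reduce the area at all, but Ravichandran \cite{Rav} found that sufficiently many do, by a factor that does not depend on the degree.

\begin{theorem}[Ravichandran]\label{rav}
If $p$ has degree $n$ and $\frac12\le c<1$, then
\[|\K(p^{(\lceil cn\rceil)})|\le 4c(1-c)\,|\K(p)|.\]
\end{theorem}

His argument applies the barrier method to real rooted polynomials and passes to complex roots, one direction at a time, through the majorization theorem of Pereira and Malamud. Let $A(c)$ be the smallest factor that can replace $4c(1-c)$. He showed that $A(c)\ge(1-c)^{4/3}$, and suggested that the true order is $1-c$. See also the survey \cite{Ric}.

Later work on repeated differentiation has mostly concerned limiting root distributions, as in the papers of Hoskins and Kabluchko \cite{HK} and of Mart\'inez-Finkelshtein and Rakhmanov \cite{MFR}. For derivatives of powers of a fixed polynomial, B\o gvad, H\"agg and Shapiro \cite{BHS} identified the limit, and H\"agg and Shapiro \cite{HS} recently proved that the root sets converge to its support. We know of no published improvement of Theorem \ref{rav} that holds for all polynomials.

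Our main result evaluates $A(c)$ exactly on an interval ending at $1$. Put
\[\Lambda(c)=\left(\frac{27}{4}\,c\,(1-c)^2\right)^{2/3}.\]
This function decreases from $1$ to $0$ on $[\frac13,1]$.

\begin{theorem}\label{main}
There is an absolute constant $c_0\in[\frac13,1)$ such that, for every $c\in[c_0,1)$, every $n$ and every polynomial $p$ of degree $n$,
\[|\K(p^{(\lceil cn\rceil)})|\le\Lambda(c)\,|\K(p)|.\]
The factor cannot be lowered for any such $c$. That is, $A(c)=\Lambda(c)$ on $[c_0,1)$.
\end{theorem}

In particular $A(c)/(1-c)^{4/3}\to(27/4)^{2/3}\approx3.57$ as $c\to1$, so the suggested order $1-c$ is not correct. We obtain the upper bound from the following stronger statement, which also describes the nearly extremal polynomials.

\begin{theorem}\label{stab}
There are absolute constants $c_0\in[\frac13,1)$, $\varepsilon_0>0$ and $C$ with the following property. Let $p$ have degree $n$, let $c=k/n\in[c_0,1)$ and $0\le\varepsilon\le\varepsilon_0$, and suppose that
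\[|\K(p^{(k)})|\ge(1-\varepsilon)\Lambda(c)\,|\K(p)|>0.\]
Then, after a change of variable $z\mapsto az+b$, the roots $\lambda_j$ of $p$ sum to zero and satisfy
\[\frac1n\sum_j|\lambda_j^3-1|^2+\Big|\frac1n\sum_j\lambda_j^2\Big|^2+\frac1{n-k}\le C\varepsilon.\]
\end{theorem}

The conclusion is impossible when $\varepsilon=0$. Since $\Lambda$ is decreasing, this gives the inequality in Theorem \ref{main}.

\begin{remark}
The constant $c_0$ comes from a compactness argument, and we have no numerical value for it. We prove that $A(c)\ge\Lambda(c)$ on all of $[\frac13,1)$ and expect equality there, but we do not prove the upper bound for $\frac13<c<c_0$.
\end{remark}

The proof realizes the roots of $p^{(k)}$ as eigenvalues of a matrix whose numerical range is controlled by an explicit function, its symbol. Once thin hulls are excluded, the symbol is governed by the second and third moments of the roots. This leads to two extremal problems, an upper bound for the area enclosed by the symbol and a lower bound for $|\K(p)|$. The equilateral triangle solves both. We prove stability for each, and this turns an asymptotic estimate into an exact one.

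Throughout, $C$ and $\gamma$ are positive absolute constants that may change from line to line. We write $\omega=e^{2\pi i/3}$ and $\Delta=\conv\{1,\omega,\omega^2\}$, so that $|\Delta|=3\sqrt3/4$. The uniform probability measure on the vertices of $\Delta$ is $\mu_*$. For a probability measure $\mu$ we put $M_j=\int\lambda^jd\mu$ and $\sigma^2=\int|\lambda|^2d\mu$. When a polynomial is under discussion, $\mu$ is the empirical measure of its roots.

\section{The finite $R$-transform and numerical ranges}
Let $p(z)=\prod_j(z-\lambda_j)=\sum_j(-1)^je_jz^{n-j}$ and $D=d/dz$. Define
\[F_p(x)=\sum_{j=0}^n(-1)^je_j\frac{(n-j)!}{n!}x^j,\qquad R_p(g)=-\frac{F_p'(ng)}{F_p(ng)}.\]
Then $p=F_p(D)z^n$, and $q_j=F_p(D)z^j$ is the monic multiple of $p^{(n-j)}$. This representation is standard in finite free probability \cite{MSS}, and $R_p$ is, up to truncation, the finite $R$-transform of Marcus \cite{Mar}. The next proof uses a finite analogue of Voiculescu's Toeplitz model for the $R$-transform \cite{Voi}. Varying the radius of the circle is a device familiar from the work of Schmidt and Spitzer \cite{SS}.

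\begin{proposition}\label{symbol}
Let $2\le m\le n$ and $t=(m-1)/n$. If $R_p$ is analytic on $|g|\le\rho$, then
\[\K(p^{(n-m)})\subset\conv\{f(g):|g|=\rho\},\qquad\text{where }f(g)=\frac tg+R_p(g).\]
\end{proposition}
\begin{proof}
The relation $F_p(D)z=zF_p(D)+F_p'(D)$ gives $zq_j=q_{j+1}+R_p(D/n)q_j$. Also $Dq_j=jq_{j-1}$. Hence the roots of $q_m$ are the eigenvalues of $T=U+R_p(D/n)$ on the span of $q_0,\dots,q_{m-1}$, where $Uq_j=q_{j+1}$ for $j<m-1$ and $Uq_{m-1}=0$.

Declare the $q_j$ orthogonal, and choose their lengths so that $D/n=\rho B$, where $B$ is the backward shift with weights $\sqrt{j/(m-1)}$, $1\le j<m$. The $j$th weights of $U$ and $D/n$ have product $j/n$, so $U=(t/\rho)B^*$. For $|E|=1$ we get
\[\Re(\bar ET)=\Re\phi(B),\qquad\phi(u)=Etu/\rho+\bar ER_p(\rho u).\]
The contraction $B$ has a unitary dilation, so
\[\Re\phi(B)\le\max_{|u|=1}\Re\phi(u)=\max_{|g|=\rho}\Re\bar Ef(g).\]
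This bounds $\Re\bar Ew$ for every eigenvalue $w$ of $T$.
\end{proof}

Suppose that $\mu$ is supported in $|\lambda|\le2$, and let $M(x)=\sum_{j\ge0}M_jx^j$. For $g$ in a disc of small absolute radius, the contraction principle gives a unique solution $y=y(g)$ of
\begin{equation}\label{fixed}
y=M(g/y),\qquad|y-1|\le\tfrac12,
\end{equation}
and $y$ is analytic. Voiculescu's transform is $R_\mu(g)=(y-1)/g$. Equivalently, $1/g+R_\mu(g)$ is the inverse of $G_\mu(z)=\int(z-\lambda)^{-1}d\mu$ near infinity. Arizmendi and Fujie \cite{AF} compare $R_p$ with $R_\mu$ on the real line by Laplace's method. We need a version for complex roots and complex $g$.

\begin{lemma}\label{laplace}
There is an absolute $\rho_0\in(0,1)$ such that, if all $|\lambda_j|\le2$, then $R_p$ is analytic and $|R_p-R_\mu|\le C/n$ on $|g|\le\rho_0$.
\end{lemma}
\begin{proof}
Termwise integration gives
\[F_p(ng)=\frac{n^{n+1}}{n!}\int_0^\infty e^{-nx}\prod_j(x-\lambda_jg)\,dx.\]
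Rotate the contour to $x=y(1+v)$, $v\ge-1$, and put $a_j=y/(y-\lambda_jg)$. By \eqref{fixed}, $\sum a_j=ny$. Hence
\[I(g):=\frac{F_p(ng)\,e^{n(y-1)}}{\prod_j(y-\lambda_jg)}=\frac{n^{n+1}e^{-n}}{n!}\,y\int_{-1}^\infty\prod_j(1+a_jv)e^{-a_jv}\,dv.\]
For $a$ sufficiently close to $1$ we have $|(1+av)e^{-av}|\le e^{-\gamma\min(v^2,|v|)}$ for all $v\ge-1$. This follows from Taylor's formula near $v=0$, is clear for large $v$, and holds in between by continuity from $a=1$. Stirling's formula now gives $|I|\le C$ on a disc of absolute radius. Since $I(0)=1$, on a smaller disc we have $|I|\ge\frac12$ and $|I'/I|\le C$. Finally, logarithmic differentiation and $\sum a_j=ny$ give $I'/I=n(R_\mu-R_p)$.
\end{proof}

If also $M_1=0$, then \eqref{fixed} and the bounds $|M_j|\le2^{j-2}\sigma^2$ for $j\ge2$ show that
\begin{equation}\label{expand}
f(g)=\frac tg+M_2g+M_3g^2+O(\sigma^2|g|^3+t),\qquad|g|\le\rho_0.
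\end{equation}
Here we used $1/n\le t$.

\section{Thin convex hulls}
From now on $K=\K(p)$, $L=\K(p^{(n-m)})$ and $t=(m-1)/n$, with $m\ge2$. When $M_1=0$ and all $|\lambda_j|\le2$, Proposition \ref{symbol} and \eqref{expand} have two immediate consequences.
\begin{enumerate}
\item[(a)] $L$ lies in the disc of radius $C(\sigma\sqrt t+t)$ about $0$. To see this, take $\rho=\min(\rho_0,\sqrt t/\sigma)$.
\item[(b)] If $t\le\rho_0^2|M_2|$, then $L$ lies within $Ct\sigma^2/|M_2|$ of the segment with endpoints $\pm2\sqrt{tM_2}$. Here take $\rho^2=t/|M_2|$.
\end{enumerate}
These estimates do not see the width of $K$. We bring it in by deforming the roots analytically.

\begin{proposition}\label{thin}
Suppose that $M_1=0$, $\max|\lambda_j|=1$ and $|L|\ge t^{4/3}|K|>0$. If $t$ is smaller than an absolute constant, then $|K|\ge\gamma$ and $|M_2|\le Ct^{1/3}$.
\end{proposition}
\begin{proof}
Let $\delta$ be the minimal width of $K$. The diameter of $K$ is at least $1$, so $|K|\ge\delta/2$ and
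\begin{equation}\label{big}
|L|\ge t^{4/3}\delta/2.
\end{equation}
Rotate so that $|\Im\lambda_j|\le\delta$ for all $j$. For $|\xi|\le1/\delta$, let $p_\xi$ have the roots $\Re\lambda_j+\xi\Im\lambda_j$. These have mean zero and modulus at most $2$. They are real for real $\xi$, and $p_i=p$.

The maximum of $|\Im w|$ over the roots of a monic polynomial with analytic coefficients is a continuous subharmonic function of the parameter. If such a function is at most $h$ on the upper half of the disc $|\xi|\le N$, where $N\ge2$, and vanishes on the real diameter, then harmonic measure bounds its value at $i$ by $\frac4\pi h\arctan(1/N)\le2h/N$.

Apply this to $p_\xi^{(n-m)}$ with $N=1/\delta$ and $h=C\sqrt t$, as (a) allows. We get $|\Im w|\le C\delta\sqrt t$ on $L$. (If $\delta>\frac12$, this follows directly from (a).) Therefore $|L|\le C\delta(\sigma t+t^{3/2})$, and \eqref{big} forces $\sigma\ge\gamma t^{1/3}$.

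In particular $\rho=(t/\sigma^2)^{1/3}$ is at most $\rho_0$. Put $X=|M_2|/(t\sigma^4)^{1/3}$. If $X\le1$, then \eqref{expand} gives $|f|\le C(t\sigma)^{2/3}$ on $|g|=\rho$. If $X\ge1$, then (b) places $L$ within $CX^{-1}(t\sigma)^{2/3}$ of a segment of length $4X^{1/2}(t\sigma)^{2/3}$. In either case \eqref{big} yields
\begin{equation}\label{delta}
\delta\le C\sigma^{4/3}(1+X)^{-1/2}.
\end{equation}

Suppose that $\sigma\ge20\delta$, and take $N=\sigma/(10\delta)\in[2,1/\delta]$. For $|\xi|\le N$ the moments of $p_\xi$ satisfy $\sigma(\xi)\le2\sigma$ and $\Re M_2(\xi)\ge\sigma^2/2$. By (b), the roots $w$ of $p_\xi^{(n-m)}$ obey
\[\big|\Im\big(w/\sqrt{M_2(\xi)}\big)\big|\le Ct/\sigma.\]
The left side vanishes for real $\xi$, so at $\xi=i$ it is at most $Ct/(\sigma N)$. Thus $L$ lies in a strip of width $Ct\delta/\sigma$. By (a) its diameter is at most $C\sigma\sqrt t$, so $|L|\le Ct^{3/2}\delta$. For small $t$ this contradicts \eqref{big}.

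Hence $\sigma<20\delta$. Now \eqref{delta} gives $\delta\ge\gamma$, and then $X\le C$.
\end{proof}

\section{Optimization over cubic symbols}
The leading terms of \eqref{expand} lead us to the convex sets
\[\LL(\alpha,\beta)=\bigcap_{\rho>0}\conv\{1/g+\alpha g+\beta g^2:|g|=\rho\}.\]
They satisfy $\LL(a^2\alpha,a^3\beta)=a\LL(\alpha,\beta)$ for complex $a\ne0$. We shall enclose them in triangles, using different radii for different sides.

\begin{lemma}\label{half}
Let $|b|=|E|=1$, $\zeta^2=b\bar E$ and $s>0$. Suppose that $sE+\alpha\bar E=-iv\zeta$ with $v$ real. Then, on the circle $|g|^2=1/s$,
\[\Re\bar E\Big(\frac1g+\alpha g+\frac b2g^2\Big)=\frac1{2s}+\frac{v^2}4-\Big(\Im(\zeta g)-\frac v2\Big)^2.\]
\end{lemma}
\begin{proof}
Since $1/g=s\bar g$, the left side is
\[\Re\big((sE+\alpha\bar E)g\big)+\tfrac12\Re\big((\zeta g)^2\big)=v\Im(\zeta g)+\frac1{2s}-(\Im\zeta g)^2.\qedhere\]
\end{proof}

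\begin{lemma}\label{triangle}
Let $s,\tau>0$, $0\le\nu<\pi/2$ and $0<\kappa<2\cos\nu$. Put
\[Z=\tau e^{i\nu}+e^{-i\nu},\qquad\chi=\nu+2\Arg(Z+\kappa),\qquad b=e^{i\chi},\qquad\alpha=s(1-\kappa b).\]
Then $\LL(\alpha,b/2)$ lies in a triangle of area
\[S=d^2\,\frac{\kappa\sqrt{4-\kappa^2}}{4\cos^2\nu-\kappa^2},\]
where
\[d=\frac1{2\tau s}+\frac{\cos\nu}{\kappa s}+\frac{s^2}4\Big[(1-\tau)^2+(2\cos\nu-\kappa)(\kappa+2\tau\cos\nu)\Big].\]
\end{lemma}
\begin{proof}
For each of the two unimodular $E$ with $E+\bar E=\kappa$ we have
\[sE+\alpha\bar E=s\kappa(1-\zeta^2)=-2is\kappa(\Im\zeta)\zeta.\]
So Lemma \ref{half} applies with $v^2=2s^2\kappa^2(1-\Re b\bar E)$. For $w\in\LL(\alpha,b/2)$ it gives
\[\Re\bar E(w-V)\le0,\qquad V=\frac1{\kappa s}+s^2\kappa-\frac{s^2\kappa^2b}2.\]
These two inequalities define a cone with apex $V$ and half-angle $\theta=\arcsin(\kappa/2)$, opening to the left.

For the third side take $E=-e^{i\nu}$ and replace $s$ by $\tau s$ in Lemma \ref{half}. With $u=(Z+\kappa)/|Z+\kappa|$ we have $b=e^{i\nu}u^2$, so we may take $\zeta=iu$. Then
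\[\tau sE+\alpha\bar E=-s(Z-\kappa u^2)=-su\,\big(|Z+\kappa|-2\kappa\Re u\big).\]
The lemma therefore applies with
\[v^2=s^2\big(|Z|^2-2\kappa\Re Z-\kappa^2+2\kappa^2\Re(u^2)\big).\]
It gives
\[\Re e^{-i\nu}(V-w)\le\frac1{2\tau s}+\frac{v^2}4+\Re(e^{-i\nu}V).\]
The terms containing $\Re(u^2)$ cancel. Since $|Z|^2=(1-\tau)^2+4\tau\cos^2\nu$ and $\Re Z=(1+\tau)\cos\nu$, the right side equals $d$. The triangle cut from the cone has area $\frac12d^2\big(\tan(\nu+\theta)-\tan(\nu-\theta)\big)=S$.
\end{proof}

We use the following two-parameter family of these triangles. For $\frac1{10}\le\kappa\le r\le1$, take
\[\cos\nu=\frac\kappa r,\qquad\tau=\frac{6r}{1+5r}.\]
Then $d=H/s+Js^2/4$, where
\[H=\frac{13+5r}{12r},\qquad J=J_0+J_1\kappa^2,\qquad J_0=\frac{(1-r)^2}{(1+5r)^2},\qquad J_1=\frac{(2-r)(13+5r)}{r(1+5r)}.\]
We choose $s=(2H/J)^{1/3}$, which minimizes $d$. The area becomes
\begin{equation}\label{area}
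S(r,\kappa)=\Big(\frac{27}{16}H^2J\Big)^{2/3}\,\frac{r^2\sqrt{4-\kappa^2}}{\kappa(4-r^2)}.
\end{equation}

\begin{lemma}\label{calc}
In this family, $S(r,\kappa)<S(1,1)=\frac94|\Delta|$ unless $r=\kappa=1$. Moreover $s>2.19$ when $\kappa=\frac1{10}$.
\end{lemma}

The proof is a calculation, given in the appendix.

\begin{proposition}\label{global}
We have $|\LL(\alpha,\beta)|\le\frac94|2\beta|^{2/3}|\Delta|$, with strict inequality if $\alpha\beta\ne0$.
\end{proposition}
\begin{proof}
If $\beta=0$, the set lies in a segment. Otherwise we may scale so that $\beta=\frac12$.

First let $a=|\alpha|\ge1.95$. On $|g|^2=1/a$ the symbol is, after a rotation, $2\sqrt a\cos\theta+\frac1{2a}e^{i(2\theta+\theta_0)}$. This curve has height at most $1/a$ and horizontal extent at most
\[\max_\phi\big(4\sqrt a\,|\sin\phi|+a^{-1}|\sin2\phi|\big)\le\sqrt{16a+4a^{-2}}.\]
Hence $|\LL(\alpha,\frac12)|^2\le16/a+4/a^4<8.49<2187/256=(\frac94|\Delta|)^2$.

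The area is unchanged when $\alpha$ is replaced by $\omega\alpha$ or $\bar\alpha$. It remains to treat the closure of the sector
\[\Sigma=\{0<|\alpha|<1.95,\ -\pi/3<\arg\alpha<0\}.\]
For the family above, Lemma \ref{triangle} and scaling give
\[|\LL(\tilde\alpha,\tfrac12)|\le S(r,\kappa),\qquad\tilde\alpha=\tilde\alpha(r,\kappa)=se^{-2i\chi/3}(1-\kappa e^{i\chi}).\]
The map $\tilde\alpha$ is continuous on the parameter triangle and $\tilde\alpha(1,1)=0$. We follow it along the three sides.

On the side $\kappa=r$ we have $\nu=\chi=0$, so $\tilde\alpha\ge0$. On the side $r=1$ we have $\tau=1$, $\chi=\nu$ and $\kappa=\cos\nu$, so $\tilde\alpha=s\sin\nu\,e^{i(\nu/3-\pi/2)}$. This stays in the cone $-\pi/2\le\arg\le-\pi/3$. On the side $\kappa=\frac1{10}$ we have $|\tilde\alpha|\ge0.9s>1.95$, and the continuous argument $-2\chi/3+\Arg(1-\kappa e^{i\chi})$ runs from $0$ to a value in $(-\pi/2,-\pi/3)$.

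The image of the boundary thus winds once around each point of $\Sigma$. So the image of $\tilde\alpha$, which is compact, contains $\overline\Sigma$. Lemma \ref{calc} completes the proof.
\end{proof}

We also need a stable form of this estimate near $\Phi_0(u)=1/u+u^2/2$. Let $\mathcal X$ be the space of bounded analytic functions on $\frac12<|u|<2$, with the supremum norm. For $\Phi\in\mathcal X$ put
\[\Phi^\circ(u)=\frac13\sum_{j=0}^2\omega^j\Phi(\omega^ju),\qquad\LL[\Phi]=\bigcap_{1/2<\rho<2}\conv\{\Phi(u):|u|=\rho\}.\]

\begin{proposition}\label{local}
Let $\Phi_*$ and $\Phi=\Phi_*+\alpha u+\phi$ lie in a sufficiently small ball about $\Phi_0$ in $\mathcal X$. If $\Phi_*^\circ=\Phi_*$ and $\Phi_*'(1)=0$, then
\[|\LL[\Phi]|\le|\Phi_*(1)|^2|\Delta|\,\big(1-\gamma|\alpha|^2+C\|\phi\|^2+C\|\phi^\circ\|\big).\]
\end{proposition}
\begin{proof}
We construct a triangle containing $\LL[\Phi]$ that depends smoothly on $\Phi$. Let $a$ be the Laurent coefficient of $u$ in $\Phi$, and put $s_j=1-\frac13\Re(a\omega^{-2j})$ for $j=0,1,2$.

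The function $-\Re\Phi_0(e^{i\theta})=\frac34-(\cos\theta+\frac12)^2$ has exactly two maxima. They are nondegenerate, and $\Phi_0$ takes different values at them. So, for $\Phi$ near $\Phi_0$ and unimodular $E$ near $-\omega^j$, the function $\Re\bar E\Phi$ on $|u|^2=1/s_j$ has two local maxima $u_1,u_2$ depending smoothly on $(\Phi,E)$, and one of them is the global maximum. The difference of the two maximal values has derivative $\Im\bar E(\Phi(u_1)-\Phi(u_2))\ne0$ with respect to $\arg E$. By the implicit function theorem, the two values agree for a unique $E=E_j(\Phi)$ near $-\omega^j$. The three supporting half-planes with these normals form a triangle containing $\LL[\Phi]$. Its area $\mathcal A(\Phi)$ is a smooth function of $\Phi$ and is invariant under $\Phi(u)\mapsto\omega\Phi(\omega u)$.

For $\Phi_*$ all $s_j$ equal $1$ and $\Phi_*'(\omega^j)=0$. The local maxima are therefore at cube roots of unity, and $\mathcal A(\Phi_*)=|\Phi_*(1)|^2|\Delta|$.

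Next consider $\Phi_0+au$ with $a$ small and real. Apply Lemma \ref{triangle} with $\nu=0$, $s=1+a/6$, $\tau s=1-a/3$ and $\kappa=1-a/s$. By Lemma \ref{half}, each side of the resulting triangle touches its curve at two points, so this is the triangle just constructed. Expanding,
\[d=\frac94+\frac32a+\frac38a^2+O(a^3),\qquad\log\frac{\sqrt3\,\kappa}{\sqrt{4-\kappa^2}}=-\frac43a+O(a^3).\]
Hence $\mathcal A(\Phi_0+au)=\frac94|\Delta|\big(1-\frac19a^2+O(a^3)\big)$. A real quadratic form on $\mathbb C$ that is invariant under multiplication by $\omega$ is a multiple of $|\alpha|^2$. It follows that $D^2\mathcal A(\alpha u,\alpha u)\le-\gamma|\alpha|^2$ for all complex $\alpha$, at $\Phi_0$ and so on a small ball about it.

Finally, invariance gives $D\mathcal A(\Phi_*)(\alpha u+\phi)=D\mathcal A(\Phi_*)\phi^\circ$. Now apply Taylor's formula at $\Phi_*$, and absorb the cross term $C|\alpha|\|\phi\|$ into the two squares.
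\end{proof}

\section{Moments and area}
We now bound $|K|$ from below. We use the following result, due to Behrend \cite{Beh} and extended to all dimensions by Barthe \cite{Bar}.

\begin{theorem}[Behrend]
Every planar convex body $K$ lies in an ellipse of area at most $\pi|K|/|\Delta|$.
\end{theorem}

Map this ellipse to a disc by an area preserving affine map. The covariance matrix of any probability measure on $K$ then has trace at most $|K|/|\Delta|$. Its determinant has not changed, so
\begin{equation}\label{cov}
4\det\operatorname{Cov}\le(|K|/|\Delta|)^2.
\end{equation}

\begin{proposition}\label{moments}
Let $\mu$ be a probability measure on a compact convex set $K$, with $M_1=0$ and $M_3=1$.
\begin{enumerate}
\item[(i)] If $M_2=0$, then $|K|\ge|\Delta|$, with equality only if $\mu=\mu_*$ and $K=\Delta$.
\item[(ii)] If $K\subset\{|\lambda|\le2\}$ and $\mu$ lies in a sufficiently small weak neighbourhood of $\mu_*$, then
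\[\log\frac{|K|}{|\Delta|}\ge\gamma\int|\lambda^3-1|^2d\mu-C|M_2|^2.\]
\end{enumerate}
\end{proposition}
\begin{proof}
In both cases $1,\lambda,\bar\lambda$ are linearly independent in $L^2(\mu)$. Let $P$ be the orthogonal projection onto their span, let $h_1,h_2,h_3$ be an orthonormal basis of that span, and let $T$ be the traceless part of the $3\times3$ matrix $P\lambda P$. We apply \eqref{cov} to the probability measure $\frac13\sum|h_j|^2\,d\mu$. Under it, $\ell_E=\Re(\bar E\lambda)$ has variance $Q(E)+Q'(E)$, where
\[Q(E)=\tfrac13\Tr\big((\Re\bar ET)^2\big),\qquad Q'(E)=\tfrac13\|(1-P)\ell_EP\|_2^2,\]
and $\|\cdot\|_2$ is the Hilbert--Schmidt norm. These are nonnegative quadratic forms on $\mathbb C=\mathbb R^2$, and $\Tr Q'\ge\frac16\|(1-P)\lambda P\|_2^2$. If $q$ is the least eigenvalue of $Q$, we obtain
\begin{equation}\label{det}
(|K|/|\Delta|)^2\ge4\det Q+\tfrac23\,q\,\|(1-P)\lambda P\|_2^2.
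\end{equation}

Put $a=\sigma^{-2}\int\lambda|\lambda|^2d\mu$. When $M_2=0$, the basis $1,\lambda/\sigma,\bar\lambda/\sigma$ is orthonormal, and in it
\[P\lambda P=\begin{pmatrix}0&0&\sigma\\ \sigma&a&\bar a\\0&\sigma^{-2}&a\end{pmatrix}.\]
Thus $\Tr T^*T=2\sigma^2+\sigma^{-4}+\frac53|a|^2$ and $\Tr T^2=\frac23a^2+2\bar a\sigma^{-2}$. Therefore
\begin{align}
36\det Q&=(\Tr T^*T)^2-|\Tr T^2|^2\notag\\
&\ge\big(2\sigma^2+(\sigma^{-2}-|a|)^2\big)\big(2\sigma^2+(\sigma^{-2}+|a|)^2+\tfrac43|a|^2\big)\notag\\
&\ge4\sigma^4+4\sigma^{-2}+\tfrac{20}3\sigma^2|a|^2+(\sigma^{-4}-|a|^2)^2\notag\\
&\ge3\sigma^4+6\sigma^{-2}+\tfrac{14}3\sigma^2|a|^2.\label{amgm}
\end{align}
The last step uses $x^2\ge2\sigma^2x-\sigma^4$. The final expression is at least $9$, so $|K|\ge|\Delta|$. Equality forces $\sigma=1$, $a=0$ and $(1-P)\lambda P=0$. Then $\lambda^2=\bar\lambda$ and $|\lambda|^2=1$ almost everywhere, so $\lambda^3=1$. Together with $M_1=0$ this gives $\mu=\mu_*$, and (i) follows.

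For (ii), note that $Q$ is a smooth function of $(M_2,a,\sigma)$ near $(0,0,1)$, where it equals $\frac12|E|^2$. Rotating $\mu$ by $\omega$ shows that $\det Q$ is invariant under $(M_2,a)\mapsto(\omega^2M_2,\omega a)$. Its derivative in $M_2$ therefore vanishes at $(0,0,1)$. So replacing $M_2$ by $0$ changes $\det Q$ by at most $C|M_2|(|M_2|+|a|+|\sigma-1|)$, and \eqref{amgm} gives
\[4\det Q\ge1+\gamma\big(|a|^2+|\sigma-1|^2\big)-C|M_2|^2.\]
The coefficients of $P(\lambda^2)-\bar\lambda$ and $P(|\lambda|^2)-1$ in the basis $1,\lambda,\bar\lambda$ are also smooth in $(M_2,a,\sigma)$, and vanish at $(0,0,1)$. Since $\lambda^3-1=\lambda(\lambda^2-\bar\lambda)+(|\lambda|^2-1)$, we get
\[\int|\lambda^3-1|^2d\mu\le C\big(|M_2|^2+|a|^2+|\sigma-1|^2+\|(1-P)\lambda P\|_2^2\big).\]
Insert these two estimates in \eqref{det} and take logarithms.
\end{proof}

\section{The exact quantitative Gauss--Lucas theorem}
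\begin{proof}[Proof of Theorem \ref{stab}]
If the theorem fails, there is a sequence of examples with $c\to1$ and $\varepsilon\to0$ whose $i$th member violates the conclusion with $C=i$. We suppress the index. Put $m=n-k$ and $t=(m-1)/n$. Then $t\to0$, and $m\ge3$ because $|L|>0$. Normalize so that $M_1=0$ and $\max|\lambda_j|=1$.

\emph{The limit.} Since $\Lambda(c)\ge(27c/4)^{2/3}t^{4/3}$, Proposition \ref{thin} applies. Along a subsequence,
\[t^{-1/3}M_2\to\alpha_\infty,\qquad M_3\to\beta,\qquad\mu\to\mu_\infty,\qquad K\to K_\infty,\]
the last in the Hausdorff metric, with $|K_\infty|>0$. By \eqref{expand}, $t^{-2/3}f(t^{1/3}u)\to1/u+\alpha_\infty u+\beta u^2$ locally uniformly in $u\ne0$. By Proposition \ref{symbol}, the convex sets $t^{-2/3}L$ are uniformly bounded and all their limit points lie in $\LL(\alpha_\infty,\beta)$. Proposition \ref{global} now gives
\[(27/4)^{2/3}|K_\infty|\le|\LL(\alpha_\infty,\beta)|\le(27/4)^{2/3}|\beta|^{2/3}|\Delta|.\]
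In particular $\beta\ne0$. The first three moments of $\mu_\infty$ are $0,0,\beta$, so Proposition \ref{moments}(i), rescaled, gives $|K_\infty|\ge|\beta|^{2/3}|\Delta|$. Equality thus holds throughout. Hence $\alpha_\infty=0$ and $\mu_\infty$ is uniform on the vertices of $K_\infty=\beta^{1/3}\Delta$, which forces $|\beta|=1$.

Divide the roots by a cube root of $M_3$. From now on
\[M_1=0,\qquad M_3=1,\qquad M_2=o(t^{1/3}),\qquad|\lambda_j|\le2,\qquad\mu\to\mu_*.\]
Put $\eta^2=\int|\lambda^3-1|^2d\mu+|M_2|^2$, so that $\eta\to0$.

\emph{Comparison with $\mu_*$.} Let $M_*(x)=1/(1-x^3)$ and $y_*$ be the functions in \eqref{fixed} for $\mu_*$. By the invariant part of a power series we mean the sum of its terms with exponent divisible by $3$. We have
\[M(x)=\int\frac{1+\lambda x+\lambda^2x^2}{1-x^3-(\lambda^3-1)x^3}\,d\mu.\]
Expand in $\lambda^3-1$, which has mean zero. On $|x|\le\frac14$ this shows that $M-M_*=O(\eta)$, and that its invariant part is $O(\eta^2)$. On a disc of absolute radius, \eqref{fixed} gives first $y-y_*=O(\eta)$ and then
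\[y-y_*=\frac{(M-M_*)(g/y_*)}{1+gy_*^{-2}M_*'(g/y_*)}+O(\eta^2).\]
Both $y_*$ and the denominator are series in $g^3$, so the invariant part of $y-y_*$ is $O(\eta^2)$. Also $y=1+M_2g^2+g^3+\cdots$ and $y_*=1+g^3+\cdots$. By Cauchy's estimates,
\begin{equation}\label{pert}
y-y_*=M_2g^2+O(\eta|g|^4),\quad\text{with invariant part }O(\eta^2|g|^6).
\end{equation}

The symbol $f_*(g)=t/g+R_{\mu_*}(g)$ can be computed. If $z=1/g+R_{\mu_*}(g)$, then $g=z^2/(z^3-1)$ and
\[f_*=z-\frac{1-t}g=tz+\frac{1-t}{z^2}.\]
This has a critical point at $z=(2(1-t)/t)^{1/3}$, with critical value $\sqrt{\Lambda(1-t)}$. Let $\rho$ be the corresponding value of $g$. Then $\rho^3/t\to\frac12$. Put
\[\Phi(u)=\frac\rho tf(\rho u),\qquad\Phi_*(u)=\frac\rho tf_*(\rho u).\]
Then $\Phi_*^\circ=\Phi_*$, $\Phi_*'(1)=0$ and $\Phi_*\to\Phi_0$ in $\mathcal X$. By Lemma \ref{laplace}, \eqref{pert} and $nt=m-1$, we have $\Phi=\Phi_*+\alpha u+\phi$, where
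\[\alpha=\frac{\rho^2M_2}t\to0,\qquad\|\phi\|\le C\Big(\rho\eta+\frac\rho m\Big),\qquad\|\phi^\circ\|\le C\Big(\rho^3\eta^2+\frac\rho m\Big).\]

\emph{The final estimate.} Proposition \ref{symbol} gives $L\subset(t/\rho)\LL[\Phi]$. So, by Proposition \ref{local},
\[\log\frac{|L|}{\Lambda(1-t)|\Delta|}\le-\gamma\frac{|M_2|^2}{\rho^2}+C\rho^2\eta^2+C\frac\rho m.\]
Proposition \ref{moments}(ii) gives
\[\log\frac{|\Delta|}{|K|}\le-\gamma\int|\lambda^3-1|^2d\mu+C|M_2|^2.\]
Once $k\ge2m$, we also have
\[\log\frac{\Lambda(1-t)}{\Lambda(c)}=\frac23\log\Big(1+\frac1k\Big)+\frac43\log\Big(1-\frac1m\Big)\le-\frac1m.\]
Add these three inequalities. Since $\rho\to0$, the negative terms eventually absorb the positive ones, and
\[\log(1-\varepsilon)\le\log\frac{|L|}{\Lambda(c)|K|}\le-\gamma\Big(\eta^2+\frac1m\Big).\]
Thus $\eta^2+1/m\le C\varepsilon$ along the subsequence, contrary to the choice of the examples.
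\end{proof}

\section{Conclusion}
\subsection{Tightness of the bound}
The next proposition completes the proof of Theorem \ref{main}. The example is the one used in \cite{Rav}. Its limiting root distribution is covered by the general theory of \cite{BHS,HS}, but a short direct argument suffices here.

\begin{proposition}
For every $c\in[\frac13,1)$ we have $A(c)\ge\Lambda(c)$.
\end{proposition}
\begin{proof}
Let $p=(z^3-1)^N$ and $n=3N$. Let $q$ be the monic multiple of $p^{(\lceil cn\rceil)}$, let $m$ be its degree, and let $r_N$ be the largest modulus of its roots. The root set is invariant under rotation by $\omega$, so $|\K(q)|\ge r_N^2|\K(p)|$. It suffices to show that $r=\liminf r_N$ is at least $\sqrt{\Lambda(c)}$.

Pass to a subsequence on which $r_N\to r$ and the root measures of $q$ converge, say to $\nu$. Since $F_q\equiv F_p\pmod{x^{m+1}}$, we have $R_q(g)\equiv R_p(mg/n)\pmod{g^m}$. Apply Lemma \ref{laplace} to both $p$ and $q$ and compare Taylor coefficients. In the limit, $R_\nu(g)=R_{\mu_*}((1-c)g)$.

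On $|w|>r$ the function $h=(1-c)G_\nu(w)$ is analytic, and it has no zeros because $\Re(wG_\nu(w))>0$. So $z(w)=w+c/h$ is analytic there. For large $w$, the identity between the transforms says that $z=1/h+R_{\mu_*}(h)$, that is, $h=z^2/(z^3-1)$. By analytic continuation,
\[w=(1-c)z(w)+\frac c{z(w)^2},\qquad|w|>r.\]
The minimum of $(1-c)z+c/z^2$ over $z>0$ is $\sqrt{\Lambda(c)}$. For larger real $w$ the equation has three distinct real solutions, and for large $w$ the greatest of them is $z(w)$. Suppose that $r<\sqrt{\Lambda(c)}$. Following this branch down the real axis, we find that $z(\sqrt{\Lambda(c)})$ is the minimum point. Differentiating the displayed identity there gives $1=0$, a contradiction.
\end{proof}

\subsection{The remaining range}
We conjecture that $A(c)=\Lambda(c)$ on all of $[\frac13,1)$. Two parts of our argument are tied to $c$ being near $1$. The circles in Proposition \ref{symbol} must lie in a disc on which the $R$-transform is analytic, and the global optimization is carried out only for the cubic symbols that arise in the limit. Both would have to be replaced to reach the whole range.

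\section*{Appendix: Proof of Lemma \ref{calc}}
At $(1,1)$ we have $H=\frac32$ and $J=3$, so $S(1,1)=\frac{27\sqrt3}{16}=\frac94|\Delta|>2.92$.

\emph{Monotonicity in $\kappa$.} By \eqref{area},
\[3\kappa\,\partial_\kappa\log S=\frac{4J_1\kappa^2}J-\frac{12}{4-\kappa^2}.\]
This has the sign of $\kappa^2(1-\kappa^2)-3J_0/J_1$, and
\[\frac{3J_0}{J_1}=\frac{3r(1-r)^2}{(2-r)(1+5r)(13+5r)}\le\frac3{26}\cdot\frac{r(1-r)}{1+5r}.\]
The quadratic $r^2-0.575r+0.085$ has no real root, so $r(1-r)/(1+5r)<0.085$. Hence $3J_0/J_1<0.0099$, which is the value of $\kappa^2(1-\kappa^2)$ at $\kappa=\frac1{10}$. Since $r\ge\frac1{10}$, we also have $3J_0/J_1\le r(1-r)/13\le r^2(1-r^2)$, which is its value at $\kappa=r$. By concavity in $\kappa^2$, the derivative is positive for $\frac1{10}\le\kappa<r$. So $S(r,\kappa)<S(r,r)$ for these $\kappa$.

\emph{The diagonal.} When $\kappa=r$ we have $J=N(r)/(1+5r)^2$, where
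\[N(r)=1+24r+128r^2-20r^3-25r^4.\]
Thus $S(r,r)^3$ is a constant multiple of
\[\frac{(13+5r)^4N^2}{(1+5r)^4\,r\,(4-r^2)^{3/2}}.\]
The logarithmic derivative of this expression is
\[\frac{2N'}N-\frac{240}{(13+5r)(1+5r)}-\frac{4(1-r^2)}{r(4-r^2)}=\frac{4(1-r)W(r)}{r(4-r^2)(13+5r)(1+5r)N},\]
where
\[W(r)=-13-11r+889r^2-3365r^3+4065r^4+3425r^5-1125r^6-625r^7.\]
On $[\frac1{10},1]$ we have $-11\ge-110r$ and $17125r^4\ge6750r^5+4375r^6$. Therefore
\[W'(r)\ge r(1668-10095r+16260r^2)>0,\]
the quadratic having negative discriminant. So $W$ is strictly increasing, and $S(r,r)$ attains its maximum only at an endpoint. At $r=\kappa=\frac1{10}$ we have $H=11.25$ and $J=2.07$, whence $\frac{27}{16}H^2J<7.62^3$ and
\[S(\tfrac1{10},\tfrac1{10})<\frac{7.62^2}{10\sqrt{3.99}}<2.91<S(1,1).\]
This proves the first assertion.

\emph{The side $\kappa=\frac1{10}$.} Using $(1+5r)^2\ge20r$ and $r\ge\frac1{10}$, we find
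\[s^{-3}=\frac{6r(1-r)^2}{(13+5r)(1+5r)^2}+\frac{6(2-r)}{100(1+5r)}\le0.018+0.076<2.19^{-3}.\]
This proves the second assertion.\qed

\end{document}
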